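\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\ZN}{\mathbb{Z}_N}
\newcommand{\FN}{\mathbb{F}_N}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Wb}{\overline{W}}
\newcommand{\Sb}{\bar{S}}
\newcommand{\Lb}{\bar{\Lambda}}

\begin{document}

\begin{center}
{\large The Star-Triangle Equation for $\ZN$ Invariant Spin Models\\ with a Prime Number of States}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine all regular solutions of the star-triangle equation for $\ZN$ invariant spin models when $N$ is an odd prime. No difference property, self-duality or product form is assumed. Eliminating the auxiliary weights leaves an algebraic curve, which we identify from its points at infinity. The only interacting solutions are the self-dual Potts model and the chiral Potts model of Baxter, Perk and Au-Yang, together with the degenerations of the latter. The same list results if one only requires a regular family of transfer matrices with non-null weights to commute on a single lattice of three or more sites. The main tools are Chebotarev's theorem and a characterization of arithmetic progressions by the minors of the Fourier matrix.
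\end{abstract}

\centerline{Keywords: Star-Triangle Equation, Chiral Potts Model, Algebraic Curves}

\section{Introduction}

Solvable spin models on the square lattice are usually built from a local identity, the star-triangle equation, which makes their diagonal transfer matrices commute \cite{BA}. Let the spins take values in $\ZN$, and let the two kinds of edges carry weights $W_{pq}$ and $\Wb_{pq}$ that depend on the difference of the adjacent spins and on two rapidities. The equation is then
\begin{equation}\label{str}
\sum_{\sigma\in\ZN}\Wb_{qr}(\sigma_2-\sigma)W_{pr}(\sigma_1-\sigma)\Wb_{pq}(\sigma-\sigma_3)
=R_{pqr}W_{pq}(\sigma_1-\sigma_2)\Wb_{pr}(\sigma_2-\sigma_3)W_{qr}(\sigma_1-\sigma_3),
\end{equation}
where the factor $R_{pqr}$ does not depend on the spins.

Two families of solutions are known for every $N$. One is the self-dual Potts model \cite{BA}. The other is the chiral Potts model \cite{AMPTY,BPA}, whose rapidities lie on curves of higher genus. It contains the Fateev-Zamolodchikov model \cite{FZ} and the chain of von Gehlen and Rittenberg \cite{GR}.

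The second family was found by extrapolation from small $N$, as recounted by Perk \cite{PE}. Au-Yang, McCoy, Perk, Tang and Yan solved the case $N=3$, saw at $N=4$ that uniqueness fails for composite $N$, and guessed the general Hamiltonian after obtaining a result for $N=5$ \cite{AMPTY}. Self-dual weights were computed by elimination for $N=4,5$ \cite{MPTS,AMPT}. The general weights were then proposed and verified \cite{BPA,AP}. This leaves the question of whether some solution has been missed when $N$ is prime. To our knowledge it has not been answered for general prime $N$, even for the parity invariant chains studied in \cite{BP,ALS,FFF}. The recent equivalence between the Reshetikhin condition and the additive Yang-Baxter equation \cite{SSI} gives a test for an individual Hamiltonian, but it does not list the Hamiltonians that pass the test.

Here we show that nothing has been missed. We follow the strategy that Pimenta and Martins \cite{PM}, after Baxter, applied to nineteen vertex models. One eliminates the weights that enter linearly, separates variables to find the algebraic curve of the remaining weights, and introduces a spectral parameter only at the end. For three states the curve can be computed explicitly. For arbitrary $N$ we examine instead the points where some weight has a zero or a pole. These points are controlled by Chebotarev's theorem on the Fourier matrix. A similar use of that theorem at infinity appears in Haagerup's proof that the cyclic roots of prime length are finite in number \cite{HA}.

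The plan is the following. Section \ref{secM} defines the models and states the classification. In section \ref{secS} we analyze the functional relations and show that only three branches of couplings can occur. Section \ref{secP} gives the weights of each branch and completes the proof. Section \ref{secT} treats commuting transfer matrices and parity invariant chains, and section \ref{secC} contains our conclusions. The arithmetic result on Fourier minors is proved in two appendices.

\section{The $\ZN$ spin model}\label{secM}

From now on $N$ is an odd prime and $\om$ is a primitive $N$th root of unity. Let $X$ and $Z$ act on the basis of $\mathbb{C}^N$ by $X|d\rangle=|d+1\rangle$ and $Z|d\rangle=\om^d|d\rangle$. We collect the weights in a circulant matrix and a diagonal matrix,
\begin{equation}
A_{pq}=\sum_n\Wb_{pq}(n)X^n,\qquad B_{pq}=\mathrm{diag}\,\big(W_{pq}(d)\big).
\end{equation}
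The eigenvalues of $A_{pq}$ are $U_{pq}(j)=\sum_n\om^{jn}\Wb_{pq}(n)$, and we shall use them in place of $\Wb_{pq}$. Eq.(\ref{str}) is the entry $(\sigma_1-\sigma_3,\sigma_1-\sigma_2)$ of
\begin{equation}\label{strm}
A_{pq}B_{pr}A_{qr}=R_{pqr}\,B_{qr}A_{pr}B_{pq}.
\end{equation}

A solution is called \emph{regular} if the weights are analytic for $p,q$ in a disc and $A_{qq}=B_{qq}=1$. Its \emph{couplings} at the rapidity $q$ are the vectors $\al=(\al_1,\dots,\al_{N-1})$ and $\be=(\be_1,\dots,\be_{N-1})$ defined by
\begin{equation}
\mathbf{a}=\partial_rA_{qr}\big|_{r=q}=\sum_n\al_nX^n,\qquad
\mathbf{b}=\partial_rB_{qr}\big|_{r=q}=\sum_k\be_kZ^k .
\end{equation}
The terms $\al_0,\be_0$ only reflect normalizations, and we set them to zero. The associated chain is
\begin{equation}\label{ham}
H=\sum_{l=1}^L\sum_{n=1}^{N-1}\left(\al_nX_l^n+\be_nZ_l^nZ_{l+1}^{-n}\right).
\end{equation}

Besides changes of normalization and of the rapidity variable, two operations preserve Eq.(\ref{strm}). A \emph{twist} is the conjugation by $Z^{\bar c}X^{-c}$,
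\begin{equation}
W(d)\to W(d+c),\quad U(j)\to U(j+\bar c),\quad \al_n\to\om^{\bar cn}\al_n,\quad\be_k\to\om^{ck}\be_k .
\end{equation}
A \emph{relabeling}, with $g,\bar g\ne0$ in $\ZN$, renames the spins and the root of unity,
\begin{equation}
W(d)\to W(gd),\quad U(j)\to U(\bar gj),\quad\al_n\to\al_{gn},\quad\be_k\to\be_{\bar gk},\quad\om\to\om^{g\bar g}.
\end{equation}

We shall see that if $\al$ or $\be$ vanishes at every rapidity, then $A_{pq}$ or $B_{pq}$ is a multiple of the identity and the model decouples. In all other cases both vectors are non-zero outside a discrete set of rapidities, and our result applies.

\medskip\noindent\textbf{Theorem.} \emph{Let $N$ be an odd prime. Two non-zero vectors $\al,\be$ are the couplings of a regular solution of Eq.(\ref{str}) at some rapidity $q_0$ if and only if, after a twist and a relabeling, they appear in Table \ref{tab}. Near $q_0$ they determine the solution up to normalization and change of rapidity. It is the chiral Potts solution (\ref{cpw}) for branches 1 and 2, and the Potts solution (\ref{pw}) for branch 3.}

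\begin{table}[ht]
\begin{center}
\renewcommand{\arraystretch}{1.9}
\begin{tabular}{|c|c|c|c|}\hline
Branch & $\al_n$ & $\be_k$ & Constraint\\ \hline
1 & $\mu\,\delta_{n,1}$ & $\bar\mu\,\delta_{k,1}$ & none\\ \hline
2 & $\dfrac{\mu\,\ga^n}{1-\om^n}$ & $\dfrac{\bar\mu\,\bar\ga^k}{1-\om^k}$ & $\mu(1-\ga^N)=\bar\mu(1-\bar\ga^N)$\\[2mm] \hline
3 & $\mu$ & $\bar\mu$ & $\mu=\bar\mu$\\ \hline
\end{tabular}
\caption{The solvable couplings, for $1\le n,k\le N-1$. The constants $\mu,\bar\mu,\ga,\bar\ga$ are non-null.}\label{tab}
\end{center}
\end{table}

Two classical results on $\ZN$ will be needed; both are proved in \cite{TAO}. Chebotarev's theorem says that every minor of the matrix $(\om^{jd})$ is non-zero. Equivalently, a non-trivial linear combination of $r$ characters of $\ZN$ has at most $r-1$ zeros. The Cauchy-Davenport inequality says that $|I+J|\ge\min(N,|I|+|J|-1)$ for non-empty $I,J\subset\ZN$.

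\section{The star-triangle equation}\label{secS}

\subsection{Separation of variables}

We differentiate Eq.(\ref{strm}) with respect to $r$ at $r=q$. Writing $A=A_{pq}$ and $B=B_{pq}$, and using a dot for the derivative in the last rapidity, we find
\begin{equation}\label{suth}
B\,\mathbf{a}\,B^{-1}-A^{-1}\mathbf{b}\,A=A^{-1}\dot A-\dot BB^{-1}+\dot R .
\end{equation}
If $\al=0$ for all $q$, the coefficients of $X^n$ in this equation show that $A^{-1}\dot A$ is scalar, and hence so is $A$. The coefficients of $Z^k$ give the same conclusion for $B$ if $\be=0$ for all $q$. These are the decoupled cases. We now fix $q$ and assume $\al\neq0$ and $\be\ne0$.

The right hand side of Eq.(\ref{suth}) is the sum of a circulant and a diagonal matrix. Take the matrix element between the row vector $(\om^{jd'})_{d'}$ and $|d\rangle$, and divide by $\om^{jd}$. The variables $j$ and $d$ separate,
\begin{equation}\label{sep}
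F(j,d)-\bar F(j,d)=C(j)-D(d),
\end{equation}
where
\begin{equation}
F(j,d)=\sum_{n\ne0}\al_n\om^{jn}\frac{W(d+n)}{W(d)},\qquad
\bar F(j,d)=\sum_{k\ne0}\be_k\om^{kd}\frac{U(j+k)}{U(j)} .
\end{equation}
The unknown functions $C$ and $D$ are eliminated by a Fourier transform, which gives
\begin{equation}\label{four}
\al_n\sum_d\om^{-kd}\frac{W(d+n)}{W(d)}=\be_k\sum_j\om^{-jn}\frac{U(j+k)}{U(j)},\qquad n,k\neq0 .
\end{equation}
These relations go back to \cite{AMPTY}; see also \cite{PE}. They are symmetric under the exchange of $(\al,W,d)$ with $(\be,U,j)$, which we call duality.

\subsection{The algebraic curve}\label{secCurve}

Let $\mathcal V$ be the variety of solutions $(W,U)$ of Eq.(\ref{four}) with non-null entries, each of the two vectors being taken up to a factor. It contains the point $o$ where $W=U=1$. Near $o$ we use the coordinates
\begin{equation}
\log W(d)=\sum_{k\ne0}y_k\om^{kd},\qquad \log U(j)=\sum_{n\ne0}x_n\om^{jn}.
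\end{equation}
Since $\om^{nk}\ne1$, the linear part of Eq.(\ref{four}) is $\al_ny_k=\be_kx_n$. Its solutions are the multiples of $(x,y)=(\al,\be)$. Therefore either $o$ is isolated, or $\mathcal V$ is a smooth curve near $o$ with that tangent.

For a regular solution the second alternative holds. Indeed $p\mapsto(W_{pq},U_{pq})$ lies in $\mathcal V$, and differentiating $A_{qq}=B_{qq}=1$ shows that its tangent at $p=q$ is $-(\al,\be)$.

\emph{In the rest of this section we only assume that $o$ is not isolated in $\mathcal V$, and we deduce Table \ref{tab}.} Let $\mathcal C$ be the irreducible component of $\mathcal V$ through $o$.

We record one consequence of the next order. Suppose that all couplings are non-null, and put $x_n=\al_nt+x_n^{(2)}t^2+\cdots$ and $y_k=\be_kt+y_k^{(2)}t^2+\cdots$. The coefficient of $t^2$ in Eq.(\ref{four}) is
\begin{equation}\label{second}
K_\al(n,k)+\frac{2x_n^{(2)}}{\al_n}=K_\be(k,n)+\frac{2y_k^{(2)}}{\be_k},\qquad
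K_\al(n,k)=\sum_{l+l'=n}\frac{\al_l\al_{l'}(\om^{lk}-1)(\om^{l'k}-1)}{\al_n(\om^{nk}-1)},
\end{equation}
where $l,l'$ run over the non-zero elements of $\ZN$.

\subsection{Boundary points}\label{secB}

The ratios $W(d)/W(d')$ and $U(j)/U(j')$ are rational functions on the smooth projective model of $\mathcal C$, and they are not all constant. A \emph{boundary point} is a point of this model where one of them has a zero or a pole. At least one boundary point exists.

Fix a boundary point and a local parameter $t$. Let $v(d)$ and $\bar v(j)$ be the orders in $t$ of $W(d)$ and $U(j)$, normalized so that $\min v=\min\bar v=0$, and let $w_d$ be the leading coefficient of $W(d)$. We introduce the sets of dominant weights,
\begin{equation}
S=\{d:v(d)=0\},\qquad\Sb=\{j:\bar v(j)=0\}.
\end{equation}
The order of $F(j,d)$ is at least $-v(d)$, and that of $\bar F(j,d)$ is at least $-\bar v(j)$. Choosing $d_0\in S$ and $j_0\in\Sb$, we obtain from Eq.(\ref{sep})
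\begin{equation}\label{mixed}
F(j,d)-F(j_0,d)=\bar F(j,d)-\bar F(j,d_0)+O(1).
\end{equation}
Let $d\notin S$, multiply by $W(d)$ and let $t\to0$. The right hand side disappears whenever $\bar v(j)<v(d)$. Hence there is a constant $\kappa_d$ such that
\begin{equation}\label{lead}
\sum_{e\in S}\al_{e-d}\,w_e\,\om^{je}=\kappa_d\,\om^{jd}\qquad\text{for all $j$ with }\bar v(j)<v(d).
\end{equation}

We say that $d\notin S$ is \emph{linked} if $\al_{e-d}\ne0$ for some $e\in S$. Linked elements $j\notin\Sb$ are defined by duality. A proper non-empty subset of $\ZN$ is not invariant under any non-trivial shift, so a linked $d$ exists whenever $S\ne\ZN$. For such $d$, Chebotarev's theorem applied to Eq.(\ref{lead}) gives
\begin{equation}\label{chain}
|\Sb|\le\#\{j:\bar v(j)<v(d)\}\le\#\{e\in S:\al_{e-d}\ne0\}\le|S| .
\end{equation}
At least one of $S,\Sb$ is proper. By Eq.(\ref{chain}) and its dual, both are proper and all these inequalities are equalities. We draw three conclusions.
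\begin{itemize}
\item[(a)] The sets $S$ and $\Sb$ have the same size $s$, with $1\le s\le N-1$.
\item[(b)] If $d$ is linked, then $\al_{e-d}\ne0$ for all $e\in S$. The dual statement also holds.
\item[(c)] The functions $v$ and $\bar v$ have the same least positive value $m$, and they equal $m$ at all linked elements.
\end{itemize}
For (c), the first equality in Eq.(\ref{chain}) says that $v(d)$ does not exceed the least positive value of $\bar v$, and the dual equality gives the opposite comparison.

\subsection{Null couplings: branch 1}

Suppose that some coupling vanishes. Let $\Lambda$ and $\Lb$ be the supports of $\al$ and $\be$. By duality we may assume $|\Lb|\le|\Lambda|$, so that $|\Lb|<N-1$.

We first show that $s=1$. Let $J$ be the set of linked $j$. By its definition and by (b),
\begin{equation}
\Sb-(\Lb\cup\{0\})=\Sb\cup J,\qquad\Sb-J\subset\Lb .
\end{equation}
If $\Sb\cup J$ were all of $\ZN$, then $\Sb-J$ would contain every non-zero element, contrary to $|\Lb|<N-1$. The Cauchy-Davenport inequality therefore gives $|J|\ge|\Lb|$ and $|\Lb|\ge s+|J|-1$. Thus $s=1$. After a twist we have $S=\Sb=\{0\}$, and we normalize $W(0)=U(0)=1$. The linked $d$ are the elements of $-\Lambda$.

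Let $n\in\Lambda$. By Eq.(\ref{four}), the function $d\mapsto W(d+n)/W(d)$ is a combination of the characters $\om^{kd}$ with $k\in\Lb\cup\{0\}$. The same is then true of the coefficient $r_n(d)$ of its highest pole in $t$, so $r_n$ has at most $|\Lb|$ zeros. There is a pole at $d=-n$. By (c) there is none at $d=0$ or at the other elements of $-\Lambda$, which accounts for $|\Lambda|$ zeros of $r_n$. Hence $|\Lambda|=|\Lb|$, and $r_n$ has no further zeros. In particular the highest pole has order $v(-n)=m$, and
\begin{equation}\label{step}
v(d+n)=v(d)-m\qquad\text{for all }n\in\Lambda,\quad d\in Y=\ZN\setminus(-\Lambda\cup\{0\}).
\end{equation}
The set $Y$ is not empty.

Assume $|\Lambda|\ge2$. If $z\in Y$ minimizes $v$ on $Y$, Eq.(\ref{step}) forces $z+\Lambda=-\Lambda$ and $v(z)=2m$. Only one $z$ can satisfy $z+\Lambda=-\Lambda$. If $Y\setminus\{z\}$ were not empty, an element $z'$ minimizing $v$ on it would have $z'+\Lambda\subset\{z\}$, which is impossible. Thus $Y=\{z\}$, and $r_n$ is supported on $\{-n,z\}$.

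For linked $d$ and $j$, Eq.(\ref{mixed}) reads $\al_{-d}/W(d)-\be_{-j}/U(j)=O(1)$. Therefore $w_d=\al_{-d}/\kappa$ on $-\Lambda$, with a constant $\kappa\ne0$. Take a non-zero $k\notin\Lb$. The vanishing of the $k$th Fourier coefficient of $\al_nr_n$ is the relation
\begin{equation}
\kappa\,\om^{kn}+\frac{\al_n\,\al_{-z-n}}{\kappa\,w_z}\,\om^{-kz}=0,\qquad n\in\Lambda .
\end{equation}
The map $n\mapsto-z-n$ preserves $\Lambda$ and leaves the second term unchanged. It follows that $2n=-z$ for every $n\in\Lambda$, contradicting $|\Lambda|\ge2$.

We conclude that $|\Lambda|=|\Lb|=1$. After a relabeling this is branch 1.

\subsection{Non-null couplings}

Now all couplings are non-null, so every $d\notin S$ and every $j\notin\Sb$ is linked. By (c), the functions $v$ and $\bar v$ take only the values $0$ and $m$. Two cases arise, according to the values of $s$ that occur on the curve.

\subsubsection{Branch 2}

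Suppose that some boundary point has $2\le s\le N-2$. By Chebotarev's theorem there are unique numbers $\pi_{ed}$, for $e\in S$ and $d\notin S$, such that
\begin{equation}\label{pidef}
\om^{jd}=\sum_{e\in S}\pi_{ed}\,\om^{je}\qquad\text{for all }j\in\Sb .
\end{equation}
The same theorem shows that $\kappa_d\ne0$ in Eq.(\ref{lead}). Consequently
\begin{equation}\label{pifac}
\pi_{ed}=\al_{e-d}\,w_e/\kappa_d .
\end{equation}
In Appendix A we prove that such a factorization is possible only if $\Sb$ is an arithmetic progression. By duality $S$ is one as well. After a twist and a relabeling we have $S=\Sb=\{0,\dots,s-1\}$.

Eq.(\ref{pidef}) is then solved by Lagrange interpolation,
\begin{equation}\label{lagr}
\pi_{ed}=\prod_{e'\in S\setminus\{e\}}\frac{\om^d-\om^{e'}}{\om^e-\om^{e'}}=\frac{f(e)g(d)}{1-\om^{e-d}},
\end{equation}
for suitable functions $f$ and $g$. Put $\varphi(n)=(1-\om^n)\al_n$. By Eqs.(\ref{pifac},\ref{lagr}), $\varphi(e-d)$ is a function of $e$ times a function of $d$. Hence, for each $0\le e\le s-2$, the ratio $\varphi(n+1)/\varphi(n)$ is constant on the interval $e+1\le n\le e+N-s$. Consecutive intervals overlap, and together they cover $1\le n\le N-2$. So $\varphi$ is a geometric sequence. With the dual statement we obtain
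\begin{equation}\label{geom}
\al_n=\frac{\mu\ga^n}{1-\om^n},\qquad\be_k=\frac{\bar\mu\bar\ga^k}{1-\om^k},\qquad1\le n,k\le N-1 .
\end{equation}
When $N=3$, all non-null couplings can be written in this form, so that case is included from here on.

For the couplings (\ref{geom}) the sum in Eq.(\ref{second}) gives $K_\al(1,\pm1)=\mp(N-2)\mu\ga^N$ and $K_\al(-1,\pm1)=\mp(N-2)\mu$. Multiply Eq.(\ref{second}) by $nk$ and sum over $n,k=\pm1$. The unknowns $x^{(2)}$ and $y^{(2)}$ cancel, leaving
\begin{equation}\label{inv}
\mu(1-\ga^N)=\bar\mu(1-\bar\ga^N).
\end{equation}
This is branch 2.

\subsubsection{Branch 3}

There remains the case in which $N\ge5$ and every boundary point has $s=1$ or $s=N-1$. The single element of $S$, or of its complement, will be called the \emph{exceptional spin} of the point.

We claim that such a point is determined by $(S,\Sb)$, even among the boundary points of this kind on all the curve components of $\mathcal V$, and that $m=1$. By a twist we may suppose that the exceptional elements of $S$ and $\Sb$ are both $0$. Normalize $W(0)=U(0)=1$ and define $\tau,\xi_n,\eta_k$, with $\xi_1=1$, by
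\begin{equation}
\begin{array}{lll}
\al_n/W(-n)=\xi_n/\tau,&\quad\be_k/U(-k)=\eta_k/\tau&\quad\text{if }s=1,\\[1mm]
\al_nW(n)=\xi_n/\tau,&\quad\be_kU(k)=\eta_k/\tau&\quad\text{if }s=N-1 .
\end{array}
\end{equation}
At the boundary point $\tau$ has a zero of order $m$, while $\xi_n$ and $\eta_k$ are finite and non-zero. Each side of Eq.(\ref{four}) has one singular term, and the equation becomes
\begin{equation}
\xi_n-\eta_k=\tau\,h_{nk}(\xi,\eta,\tau),
\end{equation}
with $h_{nk}$ holomorphic for non-null $\xi,\eta$. Thus $\xi_n=\eta_k=1$ at the point. By the implicit function theorem, the $2N-3$ equations with $n=1$ or $k=1$ determine $\xi$ and $\eta$ as holomorphic functions of $\tau$. There is therefore at most one branch, and $\tau$ is a local parameter on it. This proves the claim.

The group $\ZN\times\ZN$ acts on $\mathcal V$, at fixed couplings, by
\begin{equation}\label{heis}
W(d)\to\om^{\bar cd}\,W(d+c),\qquad U(j)\to\om^{cj}\,U(j+\bar c).
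\end{equation}
Indeed both sides of Eq.(\ref{four}) are multiplied by $\om^{\bar cn+ck}$. This action shifts $S$ and $\Sb$ independently. Let $G$ be the subgroup that preserves $\mathcal C$. By the claim, two boundary points of $\mathcal C$ with the same $s$ are related by an element of $G$. Hence $\mathcal C$ has at most $2|G|$ boundary points. It also contains the $G$-orbit of $o$, which consists of $|G|$ distinct points $W(d)=\om^{\bar cd}$, $U(j)=\om^{cj}$.

Consider the rational functions
\begin{equation}
\Omega_i=\frac{W(i)\,W(i+3)}{W(i+1)\,W(i+2)},\qquad i\in\ZN .
\end{equation}
A boundary point is a simple zero or pole of $\Omega_i$ exactly when its exceptional spin lies in $\{i,\dots,i+3\}$, and there are no other zeros or poles. Therefore $\sum_i\deg\Omega_i\le4|G|$. Since $N\ge5$, some $\Omega_i$ has degree less than $|G|$. But $\Omega_i=1$ on the orbit of $o$, so this $\Omega_i$ is constant. It follows that none of $i,\dots,i+3$ is an exceptional spin.

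The function $W(i+1)/W(i)$ then has no pole, and so it equals $1$. Evaluating it on the orbit of $o$ shows that $\bar c=0$ for all elements of $G$. By duality $c=0$ as well. Thus $G$ is trivial and there are at most two boundary points.

Let $e$ be the exceptional spin of one of them. The function $W(e)/W(i)$ is not constant, so it has both a zero and a pole. Hence both boundary points have exceptional spin $e$, and $W(d)=W(i)$ for all $d\ne e$. The dual statement holds for $U$. After a twist,
\begin{equation}
W(d)=1+y\,\delta_{d,0},\qquad U(j)=1+\bar y\,\delta_{j,0}.
\end{equation}
The tangent at $o$ gives $\al_n=\mu$ and $\be_k=\bar\mu$. Eq.(\ref{four}) reduces to
\begin{equation}
\mu\Big(y\,\om^{nk}-\frac{y}{1+y}\Big)=\bar\mu\Big(\bar y\,\om^{nk}-\frac{\bar y}{1+\bar y}\Big).
\end{equation}
As $\om^{nk}$ takes more than one value, we get $\mu y=\bar\mu\bar y$ and $y=\bar y$. Therefore $\mu=\bar\mu$, which is branch 3. All cases have now been covered.

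\section{Parameterization and Hamiltonian}\label{secP}

We first show that the couplings at $q_0$ determine a regular solution. By section \ref{secCurve}, the map $p\mapsto(W_{pq_0},U_{pq_0})$ is a local parameterization of $\mathcal C$ at $o$. It is therefore fixed by $\al$ and $\be$, up to a change of rapidity. Now set $r=q_0$ in Eq.(\ref{strm}) and view it as a homogeneous linear system for the pair $(A_{pq},R_{pqr}B_{pq})$. At $p=q=q_0$ the system equates a circulant matrix with a diagonal one, so its solution space has dimension one. For nearby $p,q$ the dimension is at most one. Hence $A_{pq}$ and $B_{pq}$ are determined up to normalization.

To complete the proof of the theorem it remains to exhibit a regular solution for each branch. These solutions are known, and we only have to match the parameters.

\begin{itemize}\item Branches 1 and 2\end{itemize}

The theorem of Baxter, Perk and Au-Yang \cite{BPA,AP} states that Eq.(\ref{str}) is solved by
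\begin{equation}
\frac{W_{pq}(n+1)}{W_{pq}(n)}=\frac{d_pb_q-a_pc_q\om^{n+1}}{b_pd_q-c_pa_q\om^{n+1}},\qquad
\frac{U_{pq}(n+1)}{U_{pq}(n)}=\frac{c_pb_q-a_pd_q\om^{n+1}}{b_pc_q-d_pa_q\om^{n+1}},
\end{equation}
when the rapidities lie on the curve $a^N+k'b^N=kd^N$, $k'a^N+b^N=kc^N$, with $k^2+k'^2=1$. By Galois conjugation $\om$ may be any primitive root. We write
\begin{equation}
(a,b,c,d)=(a_0x_3,\,b_0,\,c_0x_1,\,d_0x_2),\qquad\ga=\frac{\om a_0d_0}{b_0c_0},\qquad\bar\ga=\frac{\om a_0c_0}{b_0d_0}.
\end{equation}
With unprimed variables for $p$ and primed ones for $q$, the weights become
\begin{equation}\label{cpw}
\frac{W_{pq}(n+1)}{W_{pq}(n)}=\frac{x_2-\bar\ga\,x_3x_1'\,\om^n}{x_2'-\bar\ga\,x_1x_3'\,\om^n},\qquad
\frac{U_{pq}(n+1)}{U_{pq}(n)}=\frac{x_1-\ga\,x_3x_2'\,\om^n}{x_1'-\ga\,x_2x_3'\,\om^n}.
\end{equation}

If $(a_0,b_0,c_0,d_0)$ lies on the curve, the latter is parameterized near $x_1=x_2=x_3=1$ by
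\begin{equation}\label{curve2}
x_1^N=1+\mu\ga^Nt,\qquad x_2^N=1+\bar\mu\bar\ga^Nt,\qquad x_3^N=1+(\mu+\bar\mu\bar\ga^N)\,t .
\end{equation}
Here $\mu:\bar\mu=k'c_0^N:d_0^N$, and these constants satisfy Eq.(\ref{inv}). A generic pair $(\ga,\bar\ga)$ is reached in this way, because $a_0/b_0$ and $c_0/d_0$ can be prescribed generically by choosing $k'$. Such parameters are dense in the irreducible hypersurface (\ref{inv}).

At most one of the $N$ ratios for $W$ in Eq.(\ref{cpw}) is indeterminate at $t=t'=0$, and the other $N-1$ define $W$. The same holds for $U$. The weights are thus analytic in $t,t'$ and in the parameters. By continuity, Eqs.(\ref{cpw},\ref{curve2}) give a regular solution at every point of branch 2. Its couplings follow from
\begin{equation}
N\,\partial_t\log\frac{W(n+1)}{W(n)}\Big|_{t=t'=0}=\bar\mu\,\frac{\bar\ga^N-\bar\ga\om^n}{1-\bar\ga\om^n}
=\sum_{l=1}^{N-1}\frac{\bar\mu\bar\ga^l}{1-\om^l}\,(\om^l-1)\,\om^{ln}
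\end{equation}
and the dual identity. They are those of Eq.(\ref{geom}), up to the common factor $-1/N$.

For $\om=e^{2\pi i/N}$, $\ga=e^{i(2\phi+\pi)/N}$ and $\bar\ga=e^{i(2\bar\phi+\pi)/N}$, branch 2 takes the form given in \cite{AMPTY}. Up to a common factor,
\begin{equation}
\al_n=\frac{e^{i(2n-N)\phi/N}}{\sin(\pi n/N)},\qquad\be_n=\lambda\,\frac{e^{i(2n-N)\bar\phi/N}}{\sin(\pi n/N)},\qquad\cos\phi=\lambda\cos\bar\phi .
\end{equation}

Branch 1 is the same solution expanded about a point with $a=0$. If $(0,b_0,c_0,d_0)$ lies on the curve and $a_0$ is arbitrary, Eq.(\ref{curve2}) is replaced by
\begin{equation}
x_1^N=1+\ga^Nt^N,\qquad x_2^N=1+\bar\ga^Nt^N,\qquad x_3=t,
\end{equation}
with $(\ga/\bar\ga)^N=k'^2$. By continuity all non-null $\ga,\bar\ga$ are allowed. At $t=t'=0$ the only couplings are $\al_1=\ga/(\om-1)$ and $\be_1=\bar\ga/(\om-1)$. The Hamiltonian (\ref{ham}) is the periodic version of Baxter's $\ZN$ chain \cite{BZ}.

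\begin{itemize}\item Branch 3\end{itemize}

This is the self-dual Potts model \cite{BA},
\begin{equation}\label{pw}
W_{pq}(n)=U_{pq}(n)=1+\sqrt N\,\frac{\sinh(q-p)}{\sinh(\theta-q+p)}\,\delta_{n,0},\qquad2\cosh\theta=\sqrt N .
\end{equation}
All its couplings equal $1/(\sqrt N\sinh\theta)$. Rescaling the rapidity gives any non-null $\mu$. The theorem is proved.

\section{Commuting transfer matrices}\label{secT}

The star-triangle equation is a sufficient condition for commutativity. The analysis of section \ref{secS} also gives a converse. On a periodic chain of $L$ sites let
\begin{equation}
T(t)_{\sigma',\sigma}=\prod_{l=1}^L\Wb_t(\sigma'_l-\sigma_l)\,W_t(\sigma_l-\sigma'_{l+1}).
\end{equation}
We assume that the weights are analytic, that they are non-null for small $t\ne0$, and that $W_0=1$ and $\Wb_0(n)=\delta_{n,0}$. Then $T(0)=1$, and $T'(0)$ is a Hamiltonian (\ref{ham}) up to a constant. Suppose that $\al\ne0$ and $\be\ne0$.

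\emph{If the matrices $T(t)$ commute with each other for one value $L\ge3$, then for small $t$ the weights are those of the Potts or the chiral Potts solution, up to twist and relabeling.}

To see this, put $x_l=\sigma'_l-\sigma_l$ and $y_l=\sigma_l-\sigma'_{l+1}$. These variables are subject only to $\sum_l(x_l+y_l)=0$. Dividing an entry of $[T(t),H]=0$ by the same entry of $T(t)$, we obtain
\begin{equation}
\sum_l\big[\Phi(x_l,y_l)-\Phi(x_{l+1},y_l)\big]=0,\qquad
\Phi(x,y)=\sum_n\al_n\frac{\Wb(x-n)W(y+n)}{\Wb(x)W(y)}-\sum_k\be_k\om^{k(x+y)} .
\end{equation}
Choose $x_2=\dots=x_L=x'$. Then $y_2$ drops out and can be used to satisfy the constraint. What remains is
\begin{equation}
\Phi(x_1,y_1)-\Phi(x',y_1)+\Phi(x',y_L)-\Phi(x_1,y_L)=0,
\end{equation}
so $\Phi$ is a function of $x$ plus a function of $y$.

The entry $(x+y,y)$ of $AB\mathbf a-\mathbf bAB$ is $\Phi(x,y)\Wb(x)W(y)$. Hence $AB\mathbf a-\mathbf bAB=A'B+AB'$ for some circulant $A'$ and diagonal $B'$. Multiplying by $A^{-1}$ on the left and $B^{-1}$ on the right, we recover Eq.(\ref{sep}). The family therefore lies in $\mathcal V$ and $o$ is not isolated. Sections \ref{secS} and \ref{secP} now give the statement.

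We can also read off the parity invariant chains, those with $\al_n=\al_{-n}$ and $\be_k=\be_{-k}$. Branch 1 is excluded, and branch 3 must be untwisted. In branch 2 a twist only changes $\ga$ and $\bar\ga$. Parity invariance requires $\ga^{2n}=-\ga^N\om^n$ for $1\le n\le N-1$, that is $\ga^2=\om$ and $\ga^N=-1$. The same holds for $\bar\ga$, and Eq.(\ref{inv}) then gives $\mu=\bar\mu$. This is the Fateev-Zamolodchikov chain for the root $\om$. Thus, for prime $N$, the two types of integrable points listed in \cite{FFF} are the only parity invariant ones that come from a regular solution of Eq.(\ref{str}).

\section{Conclusion}\label{secC}

We have classified the regular solutions of the $\ZN$ invariant star-triangle equation for all odd primes $N$. The curve of Boltzmann weights never had to be computed explicitly. One boundary point with $2\le s\le N-2$ already forces the chiral Potts couplings. When there is no such point, $N\ge5$ and the couplings are non-null, a degree count forces the Potts model. A transitive permutation group of prime degree contains an $N$-cycle, so the result covers every spin model with an odd prime number of states whose symmetry group is transitive on those states.

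The hypothesis that $N$ is prime cannot be dropped. If $N=N_1N_2$ with $N_1,N_2>1$, the commuting matrices $A_{pq}=\exp[(q-p)X^{N_1}]$ and $B_{pq}=\exp[(q-p)Z^{N_2}]$ already give a regular solution outside Table \ref{tab}. The classification for composite $N$ remains open. We have also not treated solutions without a regular point, or chains (\ref{ham}) whose integrability might come from an $R$-matrix that is not built from a spin model.

\section*{Appendix A: Fourier minors}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Let $S,\Sb\subset\ZN$ have $s$ elements, with $2\le s\le N-2$, and let $S^c$ be the complement of $S$. An array on $S\times S^c$ is called \emph{factorized} if it equals $f(e)g(d)\varphi(e-d)$ with non-null complex factors. We prove the following statement.

\medskip\emph{If the array $\pi_{ed}$ of Eq.(\ref{pidef}) is factorized, then $\Sb$ is an arithmetic progression.}\medskip

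Symbols introduced in the appendices are local to them.

\subsection*{Reduction to a Schur function}

The vectors $\delta_d-\sum_e\pi_{ed}\delta_e$, for $d\in S^c$, form a basis of the annihilator of the characters labeled by $\Sb$. This annihilator is spanned by the characters $\om^{jx}$ with $-j\notin\Sb$. For those $j$ we therefore have $\om^{je}=-\sum_d\pi_{ed}\om^{jd}$. So the array attached to the pair $(S^c,-\Sb^c)$ is minus the transpose of $\pi$. The complement of a progression is a progression, and any set with two elements is one. We may thus assume
\begin{equation}
3\le s\le(N-1)/2 .
\end{equation}

Let $t=(t_1>\dots>t_s)$ be the representatives of $\Sb$ in $[0,N-1]$. Put $\delta=(s-1,\dots,0)$ and $\lambda=t-\delta$. Let $x=(x_1,\dots,x_s)$ list the set obtained from $S$ by replacing $e$ with $d$. By Cramer's rule, $\pi_{ed}$ is the product in Eq.(\ref{lagr}) times a constant multiple of the Schur function
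\begin{equation}
\sigma(e,d)=\mathsf s_\lambda(\om^{x_1},\dots,\om^{x_s})\in\mathbb Z[\om].
\end{equation}
The product in Eq.(\ref{lagr}) is factorized for any $S$. Hence $\sigma$ is factorized.

We shall expand $\sigma$ at the prime $1-\om$, whose leading order gives the usual proof of Chebotarev's theorem \cite{SL}. The Cauchy-Binet formula applied to $\det(e^{\eps t_ix_j})$ gives the expansion used in \cite{IZ}, from which
\begin{equation}\label{hciz}
\mathsf s_\lambda(e^{\eps x})=\frac{\Delta(t)}{\Delta(\delta)}\,\frac{E(t,x)}{E(\delta,x)},\qquad
E(t,x)=\sum_\nu\frac{\eps^{|\nu|}}{c_\nu}\,\mathsf s_\nu(t)\,\mathsf s_\nu(x),\qquad
c_\nu=\prod_{i=1}^s\frac{(\nu_i+s-i)!}{(s-i)!}.
\end{equation}
Here $\Delta$ is the Vandermonde determinant and $\nu$ runs over partitions with at most $s$ parts. For $|\nu|\le s$ the number $c_\nu$ is a product of positive integers smaller than $2s$, so it is prime to $N$. The factor $\Delta(t)/\Delta(\delta)$ is also prime to $N$.

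The cyclotomic polynomial is congruent to $(z-1)^{N-1}$ modulo $N$. Hence $\om\mapsto\exp\eps$ defines a ring homomorphism $\mathbb Z[\om]\to\FN[\eps]/(\eps^{s+1})$. The image of $\sigma(e,d)$ is a unit, given by the reduction of Eq.(\ref{hciz}). On units, $u\mapsto\log(u/u(0))$ is a homomorphism. We define functions $\ell_k:S\times S^c\to\FN$ by
\begin{equation}
\log E(t,x)-\log E(\delta,x)=\sum_{k=1}^s\ell_k(e,d)\,\eps^k .
\end{equation}

\subsection*{Additive relations modulo $N$}

Let $\mathcal L$ be the lattice of integer arrays on $S\times S^c$ of the form $f(e)+g(d)+\varphi(e-d)$ with \emph{rational} $f,g,\varphi$. Let $\bar{\mathcal L}$ be its reduction modulo $N$.

An integer array $M$ orthogonal to $\mathcal L$ has zero sum on each row, on each column and on each diagonal $e-d=\mathrm{const}$. As $\sigma$ is factorized, $\prod\sigma(e,d)^{M(e,d)}=1$. Taking logarithms of the images, we get $\sum M\ell_k=0$ in $\FN$. Both $\mathcal L$ and its orthogonal lattice are saturated, so their reductions are orthogonal complements of each other. Therefore
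\begin{equation}\label{inL}
\ell_k\in\bar{\mathcal L},\qquad1\le k\le s .
\end{equation}

Let $\mathcal A\subset\bar{\mathcal L}$ be the space of arrays $f(e)+g(d)+\varphi(e-d)$ with $f,g,\varphi$ valued in $\FN$. Every function on $S\times S^c$ has a unique expression in the monomials $e^ad^b$ with $a<s$ and $b<N-s$, which defines its degree. Reducing a polynomial of degree $k$ to this form does not raise the degree. On the part of degree $k$, it simply deletes the monomials divisible by $e^s$ or $d^{N-s}$.

The space $\mathcal A$ is spanned by
\begin{equation}
e^a\ \ (0\le a<s),\qquad d^b\ \ (1\le b<N-s),\qquad(e-d)^i\ \ (2\le i\le N-2).
\end{equation}
Each $(e-d)^i$ retains a mixed monomial of degree $i$, so the leading parts of these functions are linearly independent. We obtain two facts. First, $\dim\mathcal A=2N-4$. Second, if an element of $\mathcal A$ has degree at most $k$, its mixed monomials of degree $k$ are proportional to those of $(e-d)^k$.

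We next show that
\begin{equation}\label{lowdeg}
\text{every element of $\bar{\mathcal L}$ of degree at most $s$ belongs to $\mathcal A$.}
\end{equation}
The triples $(f,g,\varphi)$ have $2N-1$ components, and the constants give two relations among them. Thus $\dim\bar{\mathcal L}\le2N-3$.

Suppose that $S$ is a progression. After an affine change of labels $S=\{0,\dots,s-1\}$. The integer $d-e$ then lies in $[1,N-1]$, so it is a function of $e-d$ modulo $N$. This is a third relation, and $\bar{\mathcal L}=\mathcal A$.

Suppose that $S$ is not a progression. Using representatives in $[0,N-1]$, define the carry $\chi(e,d)$ to be $1$ if $e<d$ and $0$ otherwise. It belongs to $\mathcal L$, because $N\chi=(e-d\bmod N)-e+d$. In Appendix B we prove that $\chi$ is not the sum of an element of $\mathcal A$ and a function of degree at most $s$. Hence $\bar{\mathcal L}=\mathcal A\oplus\FN\chi$, and (\ref{lowdeg}) follows in this case too.

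\subsection*{Comparison with a progression}

Let $p_k$ denote the power sums, and consider the progression
\begin{equation}\label{virt}
t^0_i=\bar t+h\Big(i-\frac{s+1}2\Big),\qquad1\le i\le s .
\end{equation}
Since $\sum_i(t_i^0-\bar t)^2=h^2s(s^2-1)/12$, we can choose $\bar t$ and $h^2$ in $\FN$ so that $p_1(t^0)=p_1(t)$ and $p_2(t^0)=p_2(t)$ in $\FN$. The step $h$ lies in the algebraic closure and may be zero. For a progression the determinant $\det(e^{\eps t^0_ix_j})$ is of Vandermonde type, and
\begin{equation}
E(t^0,x)=e^{\eps\bar t\sum_jx_j}\prod_{i<j}\frac{\sinh[\eps h(x_i-x_j)/2]}{\eps h(x_i-x_j)/2}.
\end{equation}
Modulo $\eps^{s+1}$ this is a polynomial identity in $\bar t$, $h^2$ and $x$, with denominators prime to $N$. Its logarithm is a sum of one-body terms and of even two-body terms that depend on $x_i-x_j$. As functions of $(e,d)$, all its coefficients therefore lie in $\mathcal A$. The same is true for $\log E(\delta,x)$.

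Assume that $\Sb$ is not a progression. By Newton's identities there is a least $k$ with $p_k(t)\ne p_k(t^0)$ in $\FN$, and $3\le k\le s$. For $|\nu|=k$, the coefficient of $p_k$ in $\mathsf s_\nu$ is $(-1)^b/k$ if $\nu$ is the hook $(a+1,1^b)$, and zero otherwise \cite{MAC}. Consequently $\ell_k$ differs by an element of $\mathcal A$ from $[p_k(t)-p_k(t^0)]\,Q$, where
\begin{equation}
Q(e,d)=\frac1k\sum_{a+b=k-1}(-1)^b\,\frac{(s-b-1)!}{(s+a)!}\,\mathsf s_{(a+1,1^b)}(x).
\end{equation}
The function $Q$ has degree at most $k$. By (\ref{inL}) and (\ref{lowdeg}) it belongs to $\mathcal A$.

Since $p_i(x)=p_i(S)+d^i-e^i$, the part of degree $k$ is found by substituting $p_i=d^i-e^i$. This turns $\mathsf s_{(a+1,1^b)}$ into $(d-e)\,d^a(-e)^b$. For $a,b\ge1$ and $a+b=k$, the coefficient of $d^ae^b$ in $Q$ is therefore
\begin{equation}
\frac1k\left[\frac{(s-b-1)!}{(s+a-1)!}-\frac{(s-b)!}{(s+a)!}\right]=\frac{(s-b-1)!}{(s+a)!}\ne0 .
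\end{equation}
The mixed monomials $d^{k-2}e^2$ and $d^{k-1}e$ both survive the reduction. The ratio of their coefficients is $(s+k-1)/(s-2)$ in $Q$, and $-(k-1)/2$ in $(e-d)^k$. These ratios must agree, which means
\begin{equation}
s\,(k+1)\equiv0\pmod N .
\end{equation}
This is impossible, since $s$ and $k+1$ lie strictly between $0$ and $N$. Hence $\Sb$ is a progression.

\section*{Appendix B: The carry function}
\setcounter{equation}{0}
\renewcommand{\theequation}{B.\arabic{equation}}

We work over $\FN$, with $3\le s\le(N-1)/2$. In particular $(s+3)!$ is invertible. Suppose that on $S\times S^c$
\begin{equation}\label{carry}
\chi(e,d)=f(e)+g(d)+\varphi(e-d)+Q(e,d),\qquad\deg Q\le s .
\end{equation}
We shall prove that $S$ is an arithmetic progression.

Let $P(x)=\prod_{e\in S}(x-e)$ and $P_b(x)=x^bP(x)$ for $b=0,1$. Multiply Eq.(\ref{carry}) by $P_b(d)$ and sum over $d$. The sum may be extended to all of $\FN$, because $P_b$ vanishes on $S$. Recall that $\sum_dd^i=0$ for $0\le i\le N-2$. The terms contribute as follows.
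\begin{itemize}
\item The term $f$ gives zero, and the term $g$ gives a constant.
\item A monomial $e^ad^i$ of $Q$ contributes only if $s+b+i\ge N-1\ge2s$, and then $a\le b$. So $Q$ gives a polynomial in $e$ of degree at most $b$.
\item The term $\varphi$ gives $\sum_z\varphi(z)P_b(e-z)$. By Taylor's formula this is a polynomial in $\partial$, independent of $b$, applied to $P_b$.
\item The left hand side gives $\sum_{d=e+1}^{N-1}P_b(d)$, which is a constant minus $(1-e^{-\partial})^{-1}P_b$ evaluated at $e$.
\end{itemize}
Here $\partial^{-1}$ denotes a primitive, and series in $\partial$ are truncated after $\partial^{s+1}$. We conclude that there is an operator $D(\partial)=\partial^{-1}+D_0+D_1\partial+\cdots$ such that
\begin{equation}\label{div}
D(\partial)P_b=q_bP+r_b,\qquad\deg r_b\le b,\qquad b=0,1 .
\end{equation}
The polynomial $q_b$ has degree $b+1$ and leading coefficient $1/(s+b+1)$.

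We claim that a monic polynomial of degree $s$ satisfying Eq.(\ref{div}) for some such $D$, over the algebraic closure of $\FN$, is determined by its first two non-leading coefficients. Apply the formal Laplace transform $x^i\mapsto i!\,y^{-i-1}$. It turns multiplication by $x$ into $-d/dy$, and it turns $\partial$ into multiplication by $y$ up to regular terms. Let
\begin{equation}
\psi=s!\,y^{-s-1}(1+\psi_1y+\dots+\psi_sy^s)
\end{equation}
be the transform of $P$. For suitable constants $c_i$, Eq.(\ref{div}) becomes
\begin{equation}
D(y)\psi=-\frac{\psi'}{s+1}+c_1\psi+O(y^{-1}),\qquad
-D(y)\psi'=\frac{\psi''}{s+2}+c_2\psi'+c_3\psi+O(y^{-2}).
\end{equation}
Put $\eta=-\psi'/[(s+1)\psi]=y^{-1}+\sum_{i\ge0}\eta_iy^i$. The first equation gives $D(y)=\eta+c_1+O(y^s)$. Substituting this in the second, we arrive at a Riccati equation,
\begin{equation}
\eta'+\eta^2=c_4\,\eta+c_5+O(y^{s-1}).
\end{equation}
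With $\eta_{-1}=1$, its coefficients are
\begin{equation}
(i+2)\,\eta_i+\sum_{a=0}^{i-1}\eta_a\,\eta_{i-1-a}=c_4\,\eta_{i-1}+c_5\,\delta_{i,1},\qquad0\le i\le s-1 .
\end{equation}
The cases $i=0,1$ express $c_4$ and $c_5$ through $\eta_0$ and $\eta_1$. The remaining cases then determine $\eta_2,\dots,\eta_{s-1}$, because $i+2$ is invertible. Now $\psi_1,\psi_2$ determine $\eta_0,\eta_1$, while $\eta_0,\dots,\eta_{s-1}$ determine $\psi_1,\dots,\psi_s$. This proves the claim.

Finally, let $P^0$ be the monic polynomial whose roots form a progression (\ref{virt}) with the same first two power sums as $S$. It also satisfies Eq.(\ref{div}). If $h\ne0$, take $D=h/(1-e^{-h\partial})$. Then $R=D(\partial)(x^bP^0)$ obeys $R(x)-R(x-h)=h\,x^bP^0(x)$, so $R$ is constant on the $s$ distinct roots of $P^0$. If $h=0$, take $D=\partial^{-1}$. The primitive of $x^bP^0$ that vanishes at $\bar t$ is then divisible by $P^0=(x-\bar t)^s$.

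By the claim, $P=P^0$. The roots of $P$ are distinct and lie in $\FN$, so $h$ is a non-zero element of $\FN$ and $S$ is an arithmetic progression.

\end{document}
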